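# Real stability testing in subcubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavendra, Ryder and Srivastava decide real stability of a bivariate polynomial of degree $n$ in $O(n^5)$ arithmetic operations, and standard fast subroutines bring their method down to $\tilde O(n^3)$. We give subcubic algorithms with no genericity assumption. The cost is $O(n^{2.563})$ deterministically for real coefficients, $O(n^{2.388})$ deterministically for integer coefficients of any size, and $O(n^{2.388})$ with randomization for real coefficients. The main tool is a faster algorithm for intersecting two plane curves.

## 1. Introduction

A polynomial $p\in\mathbb R[x,y]$ is *real stable* if it is zero or has no zero with $\operatorname{Im}x>0$ and $\operatorname{Im}y>0$. Let $\mathbb R_n[x,y]$ denote the polynomials of degree at most $n$ in each variable, where $n\ge2$.

As in the main theorem of [RRS], arithmetic is exact, and each operation $+,-,\times,\div$ or sign test has unit cost. The notation $\tilde O$ hides logarithmic factors.

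Fix $\omega\in(2,3]$ and $\omega_2\in(3,4]$ such that, over $\mathbb Q$, two $r\times r$ matrices can be multiplied in $O(r^\omega)$ operations, and an $r\times r^2$ matrix by an $r^2\times r$ matrix in $O(r^{\omega_2})$. One may take any $\omega>9/4$ [Op] and any $\omega_2>25/8$ [Uz, Cor. 1.2]. These exponents are the same over $\mathbb Q$ and $\mathbb C$ [BCS, Ch. 15].

### Previous results

- **Stability.** Raghavendra, Ryder and Srivastava [RRS] test real stability deterministically in $O(n^5)$ operations. Using fast subresultants and fast real root counting [GG, LR] in their algorithm gives $\tilde O(n^3)$. We regard this as the bound to beat. Their method cannot go lower, since it writes down $\Theta(n^3)$ coefficients. For the related strict stability problem on the closed bidisk, Bistritz [Bi] gave an $O(n^4)$ test.

- **Resultants.** The classical algorithm computes the resultant of two bivariate polynomials of degree $n$ in $\tilde O(n^3)$ operations. Villard [V1] obtained $\tilde O(n^{3-1/\omega})$, which is now $O(n^{2.556})$, for *generic* inputs only. The improvement in [PSV] is also generic, and needs the degree in one variable to be much smaller than in the other. See [BNP] for a recent account. The quasi-linear algorithms of [HLe, V2] are bit-model algorithms over finite fields.

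### New results

Put
$$\theta=\frac{\omega_2}{2}-1,\qquad E_1=\max\Big(2+\theta,\ 3-\frac1\omega\Big),\qquad E_2=2+\frac{\theta(\omega-1)}{\theta+\omega-1}.$$
The current bounds allow any $E_1>41/16=2.5625$ and any $E_2>277/116=2.3879\ldots$. The earlier bounds of [ADV] already give $E_1<2.626$ and $E_2<2.43$.

**Theorem 1.** Real stability of $p\in\mathbb R_n[x,y]$ can be decided

- **(a)** deterministically, for all real coefficients, in $\tilde O(n^{E_1})\subseteq O(n^{2.563})$ operations;
- **(b)** deterministically, for integer coefficients of any size, in $\tilde O(n^{E_2})\subseteq O(n^{2.388})$ operations;
- **(c)** for all real coefficients, with error probability at most $2^{-n}$, in $\tilde O(n^{E_2})\subseteq O(n^{2.388})$ operations.

These are operation counts, and we make no claim about bit complexity. In particular, (a) uses repeated squaring to form a doubly exponentially small number. The same bounds hold for testing whether a linear operator preserves real-rootedness (Corollary 12).

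For the second result, write $f_\infty$ for the top-degree homogeneous part of $f$. Call a pair $(f,g)$ of total degrees $n_1,n_2\ge1$ *proper* if $f_\infty$ and $g_\infty$ are coprime. The set $Z\subset\mathbb C^2$ of common zeros is then finite, and its intersection multiplicities $\mu$ sum to $n_1n_2$. Define
$$\chi_t(X)=\prod_{(\alpha,\beta)\in Z}(X-\alpha-t\beta)^{\mu(\alpha,\beta)}.$$

**Theorem 2.** Let $K\subseteq\mathbb C$ be a field, and let $(f,g)$ be a proper pair in $K[x,y]$ of total degrees at most $n$.

- **(a)** For every $t\in K$, the polynomial $\chi_t$ can be computed deterministically in $\tilde O(n^{2+\theta})$ operations. In particular, so can $\operatorname{Res}_y(f,g)$.
- **(b)** For all $t\in K$ outside a set of $O(n^4)$ *bad* values, the form $x+ty$ is injective on $Z$, and a deterministic algorithm computes $\chi_t$ in $\tilde O(n^{E_2})$ operations. If $f,g$ have integer coefficients bounded by $H\ge2$, then all bad values have modulus at most $H^{n^{O(1)}}$.

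The curves may have arbitrary singularities and tangencies. Part (b) improves on Villard's exponent even for generic inputs.

### Ideas and credit

We compute power sums of the intersection points by baby steps and giant steps, following [BK, Sh, NZ]. Fast reduction modulo two bivariate polynomials appears in [HLa, V2]. Reconstruction from a small block of a matrix fraction is due in this setting to Villard [V1]. It was combined with baby steps and giant steps in [NSSV, PSV], and $E_2-1$ is the modular composition exponent of [NSSV].

We make this combination work when both degrees are large. We then replace genericity of the input by the choice of a single number $t$. The proof differentiates in $t$, a device reminiscent of [EKL].

Finally, we reduce stability to two such computations, using a quantitative form of Nuij's perturbation [Nu]. Part (a) also needs a deterministic subcubic algorithm for the squarefree part.

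## 2. Standard tools

All algorithms in this section are deterministic.

**Polynomials.** For univariate polynomials of degree $D$, each of the following costs $\tilde O(D)$:

- multiplication, division, extended gcd, resultant, Taylor shift, and evaluation or interpolation at $D+1$ points [GG];
- inversion and exponentiation of power series to order $D$ [BK];
- counting the real roots in an interval [LR].

A nonsingular $D\times D$ Hankel system can also be solved in $\tilde O(D)$ operations [BGY]. Multiplication, and division by a monic polynomial, in degree $D$ over $K[z]/(z^k)$ cost $\tilde O(Dk)$. A shear $f(x+ty,y)$ costs $\tilde O(n^2)$, by a Taylor shift of each homogeneous part.

**Polynomial matrices.** Given $W\in K[z]^{m\times m}$, a row-reduced basis of the module
$$\{(u,v)\in K[z]^{1\times 2m}: uW\equiv v \bmod z^D\}$$
can be computed in $\tilde O(m^\omega D)$ operations [GJV]. Every element of degree at most $a$ is a combination of the basis rows of degree at most $a$. This remains true after extending $K$. The determinant of an $m\times m$ matrix of degree $D$ costs $\tilde O(m^\omega D)$ [LNZ].

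**Cauchy's bound.** The roots of a monic polynomial with coefficients bounded by $M$ have modulus at most $1+M$.

**Resultants.** For a proper pair, let $\rho\ne0$ be the resultant of the binary forms $f_\infty,g_\infty$. Taking the Sylvester determinant with formal degrees $n_1,n_2$, we have
$$\operatorname{Res}_y\big(f(X-ty,y),\,g(X-ty,y)\big)=\rho\,\chi_t(X).\tag{1}$$

## 3. Intersecting two curves

Let $(f,g)$ be as in Theorem 2. Put
$$\operatorname{Tr}(q)=\sum_{(\alpha,\beta)\in Z}\mu(\alpha,\beta)\,q(\alpha,\beta),\qquad \tau_{ij}=\operatorname{Tr}(x^iy^j).$$
The functional $\operatorname{Tr}$ vanishes on the ideal $(f,g)$.

**Lemma 3.** Each of the following costs $\tilde O(n^2)$ operations:

1. given $q$ of total degree at most $4n$, finding a polynomial of total degree less than $2n$ congruent to $q$ modulo $(f,g)$;
2. computing $\tau_{ij}$ for all $i,j<6n$.

*Proof.* The forms $f_\infty,g_\infty$ are not both divisible by $x$. After swapping and scaling, assume that $y^{n_1}$ has coefficient $1$ in $f$. Set
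$$\hat f(z,w)=z^{n_1}f(1/z,w/z),\qquad \hat g(z,w)=z^{n_2}g(1/z,w/z).$$
These have total degrees at most $n_1$ and $n_2$, and $\hat f$ is monic of degree $n_1$ in $w$. They are coprime at $z=0$. Hence $\hat g$ is invertible in $K[[z]][w]/(\hat f)$, and Newton iteration gives its inverse modulo $z^{12n}$ in $\tilde O(n^2)$ operations.

(1) Let $D=4n$, $k=D-(n_1+n_2-2)$ and $\hat q=z^Dq(1/z,w/z)$. There are unique $U,V$ of $z$-degree less than $k$, with $\deg_wV<n_1$, such that
$$\hat q\equiv U\hat f+V\hat g \pmod{z^k}.$$
We compute $V=\hat q\hat g^{-1}\bmod(\hat f,z^k)$, and then $U$ by division.

We claim that $U$ and $V$ have total degrees at most $D-n_1$ and $D-n_2$. Construct their coefficients $U_e,V_e$ of $z^e$ in turn, for $e<k$. Inductively the residual has total degree at most $D$, so its coefficient of $z^e$ has degree at most $D-e$. Write this coefficient as
$$U_e\hat f(0,w)+V_e\hat g(0,w),\qquad \deg V_e<n_1.$$
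Since $D-e\ge n_1+n_2-1$, we get $\deg V_e\le D-e-n_2$ and $\deg U_e\le D-e-n_1$. This continues the induction and proves the claim.

Thus $\hat q-U\hat f-V\hat g=z^k\hat r$, where $\hat r$ has total degree at most $n_1+n_2-2$. Substitute $z=1/x$, $w=y/x$ and multiply by $x^D$. By the degree bounds, the result is a polynomial identity $q-U^*f-V^*g=r$ with $\deg r<2n$.

(2) Let $J=f_yg_x-f_xg_y$, let $\hat J=z^{n_1+n_2-2}J(1/z,w/z)$, and let $C=\hat J\hat g^{-1}\bmod\hat f$. We claim that
$$\tau_{ij}=[z^{i+j}w^{-j-1}]\ C/\hat f,\tag{2}$$
where $C/\hat f$ is expanded in powers of $1/w$. Given (2), one truncated division yields all the required values.

Among proper pairs of the given degrees with $f$ monic, both sides of (2) are continuous in $(f,g)$. For the left side this follows from (1), since $\operatorname{Tr}((x+ty)^l)$ is a power sum of the roots of $\chi_t$. So we may assume that $\chi_0$ has simple roots, and that $f(\alpha,\cdot)$ is squarefree at each root $\alpha$ of $\chi_0$.

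Consider the rational function
$$\Phi(x)=\sum_{y:\,f(x,y)=0}x^iy^j\frac{J}{f_y\,g}.$$
By Lagrange interpolation, $\Phi$ is the coefficient of $y^{n_1-1}$ in $x^iy^jJg^{-1}\bmod f$. Its finite poles are therefore roots of $\chi_0$. Along a branch $y(x)$ of $f=0$,
$$\frac J{f_yg}=\frac d{dx}\log g(x,y(x)).$$
So the finite residues of $\Phi$ sum to $\tau_{ij}$. This sum is the coefficient of $z=1/x$ in the expansion of $\Phi$ at infinity. By partial fractions,
$$\Phi=z^{1-i-j}\sum_{w:\,\hat f(z,w)=0}\frac{w^jC}{\hat f_w}=z^{1-i-j}\,[w^{-j-1}]\,C/\hat f.$$
This proves (2). ∎

The next lemma turns this square table of traces into a long, thin one.

**Lemma 4.** Let $1\le m\le n$ and $a=O(n^2/m)$. All $\tau_{ij}$ with $i<a$ and $j<m$ can be computed in $\tilde O(n^2(n/m)^\theta)$ operations.

*Proof.* Let $r=\lceil\sqrt{a/n}\,\rceil=O(\sqrt{n/m})$. By repeated multiplication and Lemma 3(1), compute polynomials of total degree less than $2n$ with
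$$u_b\equiv x^{nb},\qquad v_c\equiv x^{nrc}\pmod{(f,g)},\qquad 0\le b,c<r.$$
For each $c$, compute $T_c[k,l]=\operatorname{Tr}(v_cx^ky^l)$ for $k,l<4n$. This is a correlation of $v_c$ with the table of Lemma 3(2), so it takes one bivariate multiplication. The cost so far is $\tilde O(rn^2)$.

Write $u_b[k,l]$ for the coefficient of $x^ky^l$ in $u_b$. For $i<n$ and $j<m$,
$$\tau_{i+nb+nrc,\;j}=\sum_{k,l}u_b[k,l]\;T_c[k+i,\,l+j].\tag{3}$$
These values include all the required traces.

Cut the range of $l$ into strips of width $m$. For $0\le e<\lceil 2n/m\rceil$, define
$$U_{be}=\sum_{k<2n,\ l<m}u_b[k,me+l]\,X^{-k}Y^{-l},\qquad V_{ec}=\sum_{k<3n,\ l<2m}T_c[k,me+l]\,X^kY^l.$$
Then (3) is the coefficient of $X^iY^j$ in $(UV)_{bc}$.

By Kronecker substitution, evaluation and interpolation, the product $UV$ reduces to $O(nm)$ scalar matrix products of format $r\times O(n/m)\times r$. Including the conversions, this costs
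$$\tilde O\big(nm\,(n/m)^{\omega_2/2}\big)=\tilde O\big(n^2(n/m)^\theta\big).$$
This also bounds $rn^2$, because $\theta\ge1/2$. ∎

**Proof of Theorem 2(a).** After a shear we may take $t=0$. Lemma 4 with $m=1$ gives $\tau_{k0}$ for all $k\le N=n_1n_2$. Then use
$$z^N\chi_0(1/z)=\exp\Big(-\sum_{k\ge1}\tau_{k0}z^k/k\Big).\tag{4}$$
The resultant follows from (1). ∎

For part (b) we need that $Z$, however degenerate, admits interpolation from a thin box of monomials in almost every direction.

**Lemma 5.** Let $h\ge1$ be an integer, $m=2h+1$ and $a=\lceil n^2/h\rceil+hn$. Let $t$ be an indeterminate, $L=\mathbb C(t)$ and $\xi=x+ty$. Then the monomials $\xi^iy^j$ with $i<a$ and $j<m$ span all functions $Z\to L$.

*Proof.* Partial degrees refer to the coordinates $(\xi,y)$. Let $\partial$ be differentiation in $t$ with $x,y$ fixed. Since $\partial\xi=y$, the operator $\partial$ does not raise $\deg_\xi$, and it raises $\deg_y$ by at most one.

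Since $|Z|\le n^2$, some nonzero $u\in L[\xi,y]$ with $\deg_\xi u\le\lceil n^2/h\rceil$ and $\deg_yu\le h$ vanishes on $Z$. We may take $u$ squarefree. Write $u=Dv$, where $D\in\mathbb C[x,y]$ and no irreducible factor of $v$ is proportional to an element of $\mathbb C[x,y]$.

*The factor $D$ covers few points.* Since $D_\infty(-t,1)\ne0$, the total degree of $D$ equals the $y$-degree of $D(\xi-ty,y)$, which is at most $h$. No irreducible factor of $D$ divides both $f$ and $g$. By Bézout's theorem, $Z_D=Z\cap\{D=0\}$ has at most $hn$ points. Put
$$w(\xi)=\prod_{\zeta\in Z_D}(\xi-\xi(\zeta)).$$

*The factor $v$ gives two coprime relations.* It vanishes on $Z\setminus Z_D$. These points do not depend on $t$, so $\partial v$ vanishes on them too.

Suppose that an irreducible $q$ divides both $v$ and $\partial v$. Scale $q$ so that one of its coefficients in the basis $x^iy^j$ is $1$. As $v$ is squarefree, $q$ divides $\partial q$. Comparing total degrees gives $\partial q=\lambda q$ with $\lambda\in L$. The normalized coefficient forces $\lambda=0$. Then $q\in\mathbb C[x,y]$, a contradiction.

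Hence $v$ and $\partial v$ are coprime in $L(\xi)[y]$, and their $y$-degrees sum to at most $m$. It follows that the polynomials $y^jv$ and $y^j\partial v$ of $y$-degree less than $m$ span, over $L(\xi)$, all polynomials of $y$-degree less than $m$. Choose $m$ independent ones and multiply them by $w$. Their coefficient vectors form a nonsingular matrix $P\in L[\xi]^{m\times m}$ of degree at most $a$, whose rows represent polynomials vanishing on $Z$.

*Interpolation.* The form $\xi$ is injective on $Z$. So every function on $Z$ is a polynomial in $\xi$, and is represented by a row $q\in L[\xi]^{1\times m}$. Write $qP^{-1}=q_0+q_1$, with $q_0$ polynomial and $q_1=O(1/\xi)$. Then $q-q_0P=q_1P$ is a polynomial row of degree less than $a$ representing the same function. ∎

**Proof of Theorem 2(b).** Take $h=\lfloor n^{\theta/(\theta+\omega-1)}\rfloor\le\sqrt n$, with $m$ and $a$ as in Lemma 5. Then $a=O(n^2/m)$. Since $n$ is only an upper bound on the degrees, we may assume it is large enough that $2m\le n$.

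*The bad values.* Let $\nu=|Z|$, and let $E(t)$ be the $\nu\times am$ evaluation matrix of the monomials in Lemma 5. It has rank $\nu$ over $L$, and hence so does $E^T\operatorname{diag}(\mu)E$. Let $\Theta_1(t)$ be a nonzero $\nu\times\nu$ minor of the latter matrix. Let
$$\Theta_2(t)=\det\big[\operatorname{Tr}((x+ty)^{i+j})\big]_{0\le i,j<\nu}.$$
By Vandermonde's formula, $\Theta_2(t)\ne0$ exactly when $x+ty$ is injective on $Z$. Define the bad values to be the roots of $\Theta=\Theta_1\Theta_2$. This is a nonzero polynomial of degree at most $2a\nu+\nu^2=O(n^4)$.

Suppose that $f,g$ have integer coefficients bounded by $H$. By (1) and its analogue with $x,y$ exchanged, the coordinates of the points of $Z$ are roots of integer polynomials with leading coefficient $\pm\rho$ and with coefficients bounded by $H^{n^{O(1)}}$. So $\rho^{i+j}\tau_{ij}$ is an algebraic integer. It is Galois invariant, hence an ordinary integer. For $i+j=O(n^2)$ it is bounded by $H^{n^{O(1)}}$.

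Therefore $\rho^e\Theta$, for some $e=n^{O(1)}$, is a nonzero integer polynomial with coefficients bounded by $H^{n^{O(1)}}$. Cauchy's bound gives the stated bound on the bad values.

*The algorithm.* Suppose $t$ is not bad, and shear so that $x+ty$ becomes $x$. Put $b(\beta)=(1,\beta,\dots,\beta^{m-1})^T$ and
$$W(z)=\sum_{(\alpha,\beta)\in Z}\mu(\alpha,\beta)\frac{b(\beta)b(\beta)^T}{1-\alpha z}=\sum_{k\ge0}\big[\tau_{k,\,i+j}\big]_{0\le i,j<m}\,z^k.$$
Compute $W\bmod z^{2a+1}$ by Lemma 4. Then compute a row-reduced basis of
$$\mathcal M=\{(u,v):uW\equiv v\bmod z^{2a+1}\}.$$

Since $E(t)$ has rank $\nu$, each $x^ay^j$ with $j<m$ agrees on $Z$ with a combination of the monomials $x^iy^l$ with $i<a$, $l<m$. So there is a complex matrix $P(x)=x^aI+(\text{lower terms})$ with $P(\alpha)b(\beta)=0$ on $Z$. Put $P^*=z^aP(1/z)$. Since $x-\alpha$ divides $P(x)b(\beta)$, the matrix $S^*=P^*W$ is polynomial of degree less than $a$.

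Let $(u,v)\in\mathcal M$ have degree at most $a$. As $W$ is symmetric,
$$(uW-v)P^{*T}=uS^{*T}-vP^{*T}.$$
The right side has degree at most $2a$, and the left side is divisible by $z^{2a+1}$. Both sides therefore vanish, and $uW=v$ exactly.

Thus the basis rows of degree at most $a$ lie in the $m$-dimensional space $\{(u,uW):u\in\mathbb C(z)^{1\times m}\}$. They also generate the $m$ independent rows of $(P^*,S^*)$. So there are exactly $m$ of them, and they form a matrix $(Q,S)$ with $Q$ nonsingular and $QW=S$.

Cramer's rule now gives $W_{00}=\sum_k\tau_{k0}z^k$ as a quotient of two determinants of degree $O(n^2)$. Expand this quotient and apply (4). The total cost is
$$\tilde O\big(n^2(n/m)^\theta+m^{\omega-1}n^2\big)=\tilde O(n^{E_2}).\qquad∎$$

## 4. Two intersections decide hyperbolicity

Call $f\in\mathbb R[x,y]$ *monic of degree $n$* if it has total degree $n$ and $y^n$ has coefficient $1$. Such an $f$ is

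- *hyperbolic* if $f(x,\cdot)$ is real-rooted for every real $x$;
- *regular* if $n\ge2$ and $f_\infty(1,y)$ has $n$ distinct real roots.

If $f$ is regular, then $(f,f_y)$ is proper. Write $Z(f)$ and $\chi_t^f$ for its zero set and its polynomial $\chi_t$. Call a real $t$ *admissible* for $f$ if $t=0$ or $x+ty$ is injective on $Z(f)$.

**Lemma 6.** Suppose $f$ is regular and not hyperbolic. Then there are $x_1<x_2$ and a continuous root $\eta(x)$ of $f(x,\cdot)$ on $[x_1,x_2]$ such that $\eta$ is nonreal on $(x_1,x_2)$, and both points $(x_i,\eta(x_i))$ are real points of $Z(f)$.

*Proof.* As $|x|\to\infty$, we have $x^{-n}f(x,xw)\to f_\infty(1,w)$. So $f(x,\cdot)$ is real-rooted for large real $|x|$.

The roots can be labelled continuously along the real line. Take a root $\eta$ that is nonreal somewhere, and a component $(x_1,x_2)$ of the set where it is nonreal. This component is bounded. At each endpoint the roots $\eta$ and $\bar\eta$ merge into a real multiple root. ∎

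Put $f_\varepsilon=(1+\varepsilon\partial_y)^{n-1}f$. It has the same top form as $f$. It can be computed in $\tilde O(n^2)$ operations, because the operator is a convolution in the basis $y^j/j!$.

We use Nuij's lemma [Nu]: if $q$ is real-rooted of degree $n$ and $\varepsilon>0$, then $(1+\varepsilon\partial_y)^{n-1}q$ has $n$ distinct real roots.

**Proposition 7.** There is an absolute integer constant $C$ with the following property. Let $f$ be regular, and let $t$ be admissible for $f$. Let $\rho$ be as in (1) for the pair $(f,f_y)$, and let $\delta$ be the discriminant of the monic squarefree part of $\chi_t^f$. Let $M$ be the maximum of
$$2n,\quad |t|,\quad 1/|\rho|,\quad 1/|\delta|,$$
and the moduli of the coefficients of $f$ and $\chi_t^f$. Put $\varepsilon=M^{-Cn^7}$, and let $t'$ be admissible for $f_\varepsilon$. Then
$$f\text{ is hyperbolic}\iff\chi_{t'}^{f_\varepsilon}\text{ has no real root.}$$

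*Proof.* Suppose $f$ is hyperbolic. By Nuij's lemma, no point of $Z(f_\varepsilon)$ has a real $x$-coordinate. This settles the case $t'=0$. If $x+t'y$ is injective on $Z(f_\varepsilon)$ and real at a point $\zeta$ of that set, then it takes the same value at $\bar\zeta$. So $\zeta=\bar\zeta$, which is impossible.

Conversely, suppose $\chi_{t'}^{f_\varepsilon}$ has no real root. Then $Z(f_\varepsilon)$ has no real point, so $f_\varepsilon$ is hyperbolic by Lemma 6. Assume that $f$ is not hyperbolic. Take $\eta$ from Lemma 6 and put $\xi(x)=x+t\eta(x)$. All implied constants below are absolute.

*Upper bounds.* By (1), the coefficients of $\chi_0^f$ are bounded by $M^{O(n)}$. Hence so are its roots $x_1,x_2$. Cauchy's bound then gives
$$|\eta(x)|,\ |\xi(x)|\le M^{O(n^2)}\qquad(x_1\le x\le x_2).$$
The same bound holds for all roots of $f(x,\cdot)$.

*A point away from all roots of $\chi_t^f$.* By admissibility, $\xi(x_1)$ and $\xi(x_2)$ are distinct roots of $\chi_t^f$. Let $\sigma$ be the least distance between distinct roots. The number $|\delta|\ge1/M$ is a product of at most $n^4$ such distances, each at most $4M$. Hence $\sigma\ge M^{-O(n^4)}$.

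By continuity, some $x\in(x_1,x_2)$ has $|\xi(x)-\xi(x_1)|=\sigma/2$. Fix this $x$, and write $\xi,\eta$ for the values at $x$. Every root of $\chi_t^f$ is at distance at least $\sigma/2$ from $\xi$, so
$$|\chi_t^f(\xi)|\ge M^{-O(n^6)}.$$

*The root $\eta$ is far from the real axis.* The usual cofactor identity for the resultant (1) gives
$$\rho\,\chi_t^f(\xi)=Uf(x,\eta)+Vf_y(x,\eta)=Vf_y(x,\eta).$$
Here $V$ is a determinant of order $2n-1$ with entries bounded by $M^{O(n^3)}$, so $|V|\le M^{O(n^4)}$. Thus $|f_y(x,\eta)|\ge M^{-O(n^6)}$.

Now $f_y(x,\eta)$ is the product of the differences between $\eta$ and the other roots, one of which is $\bar\eta$. Therefore
$$|\operatorname{Im}\eta|\ge M^{-O(n^6)}.$$

*Contradiction.* Since $f_\varepsilon(x,\cdot)$ is monic and real-rooted,
$$M^{-O(n^7)}\le|\operatorname{Im}\eta|^n\le|f_\varepsilon(x,\eta)|=|f_\varepsilon(x,\eta)-f(x,\eta)|\le\varepsilon M^{O(n^3)}.$$
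This is impossible when $C$ is large enough. ∎

## 5. The squarefree part and a transversal line

Let $f$ be monic of degree $n$. Its factors are monic after scaling. Let $F$ be its monic squarefree part, of degree $s$.

Define the *defect* of $x_0\in\mathbb R$ to be $s$ minus the number of distinct complex roots of $f(x_0,\cdot)$. This is the corank of the Sylvester matrix of $(F,F_y)$ at $x_0$. It is therefore at most the order of vanishing at $x_0$ of the nonzero polynomial
$$R=\operatorname{Res}_y(F,F_y).$$
Since $\deg R\le s(s-1)$, the defects of all points sum to at most $n^2$.

We need $F$ and a point of defect zero. Trying $n^2$ points would take cubic time, so we first show that a point of small defect suffices to find $F$.

**Lemma 8.** Let $1\le c\le\sqrt n$ be an integer. Given a point of defect at most $c$, one can compute $F$ deterministically in $\tilde O(n^2c^{\omega-1})$ operations.

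*Proof.* Shift the point to $0$. Compute the number $k$ of distinct roots of $f(0,\cdot)$, so that $k\le s\le k+c$.

Let $\sigma_j(x)$ be the $j$th power sum of the roots of $f(x,\cdot)$, counted with multiplicity. It is a polynomial of degree at most $j$. Expanding $f_y/f$ in $1/y$ gives all $\sigma_j$ with $j<3n$ in $\tilde O(n^2)$ operations. Consider the Hankel matrix
$$\mathcal H=[\sigma_{i+j}]_{0\le i<n,\ 0\le j\le k+c}=\begin{pmatrix}\mathcal H_{11}&\mathcal H_{12}\\ \mathcal H_{21}&\mathcal H_{22}\end{pmatrix},$$
where $\mathcal H_{11}$ is $k\times k$.

Identify a polynomial $G$ of $y$-degree at most $k+c$ with its column of coefficients in $\mathbb R[x]$. The Vandermonde factorization of a matrix of power sums shows that $\mathcal HG=0$ if and only if $F\mid G$. It also shows that $\mathcal H_{11}(0)$ is invertible.

Compute the power series matrices
$$A=-\mathcal H_{11}^{-1}\mathcal H_{12},\qquad B=\mathcal H_{21}A+\mathcal H_{22}$$
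modulo $x^{4n}$. To solve one system with matrix $\mathcal H_{11}$ to order $l$, solve it to order $l/2$, compute the residual in $\tilde O(nl)$ operations, and solve again. The base case is a scalar Hankel system. There are $c+1$ columns, so $A$ and $B$ cost $\tilde O(cn^2)$.

*A linear system with $(c+1)^2$ unknowns.* Let $\mathcal S$ be the space of $v\in\mathbb R[x]^{c+1}$ of degree at most $c$ such that
$$[x^e]Av=0\quad(n<e<4n),\qquad [x^e]Bv=0\quad(0\le e<4n).\tag{5}$$
For $v\in\mathcal S$, let $G_v$ have first $k$ coefficients $Av\bmod x^{n+1}$ and last $c+1$ coefficients $v$. By (5), $\mathcal HG_v\equiv0\bmod x^{4n}$. Also $\deg(\mathcal HG_v)<4n$. Hence $\mathcal HG_v=0$, and $F\mid G_v$.

Conversely, the coefficient of $y^j$ in $F$ has degree at most $s-j$, and $\mathcal HF=0$. So $F=G_v$ for some nonzero $v\in\mathcal S$.

Order monomials first by $y$-degree and then by $x$-degree. For $v\neq0$, the leading monomial of $G_v$ can be read from $v$. A nonzero $v\in\mathcal S$ with least leading monomial therefore gives a scalar multiple of $F$.

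*Solving the system.* Over $\mathbb R$, the space $\mathcal S$ is the kernel of the Gram matrix of (5). This is a sum of two block matrices of the form
$$\Gamma_{ij}=\sum_{e=e_0}^{e_1}D_{e-i}^TD_{e-j}\qquad(0\le i,j\le c),$$
where $D=\sum D_ex^e$ is $A$ or $B$, and $D_e=0$ for $e<0$.

The block $\Gamma_{0j}=\Gamma_{j0}^T$ is the coefficient of $x^{-j}$ in
$$\Big(\sum_{e=e_0}^{e_1}D_e^Tx^{-e}\Big)\Big(\sum_{e\le e_1}D_ex^e\Big).$$
This product costs $\tilde O(n^2c^{\omega-1})$. The other blocks follow from
$$\Gamma_{i+1,j+1}=\Gamma_{ij}+D_{e_0-1-i}^TD_{e_0-1-j}-D_{e_1-i}^TD_{e_1-j}.$$
All correction terms are blocks of two matrix products of format $O(c^2)\times n\times O(c^2)$, which cost $O(nc^{2\omega-2})$.

Fast Gaussian elimination [BCS, Ch. 16] finds the required kernel vector in $\tilde O(c^{2\omega})$ operations. Since $c\le\sqrt n$ and $\omega\le3$, the last two costs are $\tilde O(n^2c^{\omega-1})$. ∎

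**Corollary 9.** $F$ can be computed deterministically in $\tilde O(n^{3-1/\omega})$ operations.

*Proof.* Let $c=\lfloor n^{1/\omega}\rfloor$. Count the distinct roots of $f(j,\cdot)$ for $0\le j\le\lceil n^2/c\rceil$. By multipoint evaluation and gcds, this costs $\tilde O(n^3/c)$. A point with the most roots has defect at most $c$. Apply Lemma 8. ∎

To find a point of defect zero we will approximate $R$, and this requires a lower bound on its size. We extract one from the run of the algorithm that certifies that $F$ is squarefree.

We use the following theorem of Jeronimo, Perrucci and Tsigaridas [JPT]. Let a compact set in $\mathbb R^\nu$, $\nu\ge2$, be defined by $l$ polynomial equations and weak inequalities. Suppose that these polynomials and a further polynomial $Q$ have integer coefficients bounded by $H$, and degrees at most an even number $d$. Then the minimum of $Q$ on the set, if nonzero, has modulus at least
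$$\big(2^{4-\nu/2}\max(H,\,2\nu+2l)\,d^\nu\big)^{-\nu2^\nu d^\nu}.\tag{6}$$

**Lemma 10.** Let $Q$ be an integer polynomial in $k$ variables, of degree at most an even number $d\ge2$, with coefficients bounded by $M\ge2$. Suppose that a deterministic algorithm with constants $0,1$ accepts only inputs at which $Q>0$. Suppose it accepts $\mathbf a\in\mathbb R^k$ within $T\ge k$ steps, and that every nonzero number $v$ in this run, inputs included, satisfies $1/M\le|v|\le M$. Then
$$Q(\mathbf a)\ge M^{-d^{O(T)}}.$$

*Proof.* Introduce a variable for each of the $O(T)$ numbers in the run. Express each operation by an equation of degree at most two, writing $v=v'/v''$ as $vv''=v'$. Put $H=\lceil M\rceil$. For each variable impose either $v=0$, or $1\le\pm Hv$ and $\pm v\le H$, according to its sign in the run.

These conditions define a compact set containing the given run. Every point of the set is a valid run with the same signs, and hence an accepting run. So $Q$ has a positive minimum on the set. Apply (6). ∎

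**Proposition 11.** $F$ and a point of defect zero can be computed deterministically in $\tilde O(n^{E_1})$ operations.

*Proof.* Compute $F$ by Corollary 9. If $s=1$, every point has defect zero, so let $s\ge2$. Regard
$$Q=\sum_{j=0}^{s^2}R(j)^2$$
as a polynomial in the coefficients of a monic $F$ of degree $s$. It has degree at most $4s$ and integer coefficients bounded by $2^{s^{O(1)}}$. It is positive exactly when $F$ is squarefree.

Run the algorithm of Corollary 9 on $F$, accepting if the output has degree $s$. This takes $T=\tilde O(n^{3-1/\omega})$ steps, including the construction of its rational constants from $0$ and $1$. Record a bound $M$ as in Lemma 10. By that lemma, $O(T\log n)$ squarings produce a number $\gamma\in(0,1)$ with
$$\max_{0\le j\le s^2}|R(j)|\ge\gamma.$$

Put $R_\lambda=\operatorname{Res}_y(F,\,F_y+\lambda x^{s-1})$. Expanding the Sylvester determinant gives
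$$|R_\lambda(j)-R(j)|\le\lambda M^{s^{O(1)}}\qquad(0<\lambda\le1,\ \ 0\le j\le s^2).$$
So we can compute $\lambda_0\in(0,1)$ such that this error is at most $\gamma/3$ whenever $0<\lambda\le\lambda_0$.

The pair $(F,F_y+\lambda x^{s-1})$ is proper unless $-\lambda$ is a value of $\partial_yF_\infty(1,y)$ at a root of $F_\infty(1,y)$. This excludes at most $s$ values. Univariate gcds therefore find a suitable $\lambda$ among $\lambda_0/i$, $1\le i\le s+1$.

Compute $R_\lambda$ by Theorem 2(a), and choose $j\in\{0,\dots,s^2\}$ maximizing $|R_\lambda(j)|$. Then $|R_\lambda(j)|\ge2\gamma/3$, so $R(j)\ne0$. Thus $j$ has defect zero. ∎

## 6. Proof of Theorem 1

Constants are real stable, so let $p$ be nonconstant. We use [RRS, Theorem 3.1], applied to $p$ or $-p$:

> The polynomial $p$ is real stable if and only if $p_\infty(u,1-u)\ne0$ for $0<u<1$, and $y\mapsto p(x+y,y)$ is real-rooted for every real $x$.

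**The algorithm.**

1. Reject if $p_\infty(u,1-u)$ has a root in $(0,1)$. Otherwise form $f=p(x+y,y)/p_\infty(1,1)$, which is monic of degree at most $2n$.
2. Compute the squarefree part $F$ of $f$, of degree $s$, and a point $x_0$ of defect zero.
3. Accept if $s=1$. Reject if $F(x_0,\cdot)$ is not real-rooted. Otherwise form
$$G(x,y)=x^sF(x_0+1/x,\ y/x).$$
4. For an admissible $t$, compute $\chi_t^G$. Then compute $\varepsilon$ and $G_\varepsilon$ as in Proposition 7.
5. For an admissible $t'$, compute $\chi_{t'}^{G_\varepsilon}$. Accept if and only if it has no real root.

**Correctness.** After step 1, $p$ is real stable exactly when $f$, or equivalently $F$, is hyperbolic.

The polynomial $G$ is monic of degree $s$, with $G_\infty(1,y)=F(x_0,y)$. Since $x_0$ has defect zero, $G$ is regular. For real $x\ne0$, the roots of $G(x,\cdot)$ are $x$ times those of $F(x_0+1/x,\cdot)$. Real-rootedness of monic polynomials is a closed condition, so $G$ is hyperbolic exactly when $F$ is. Proposition 7 completes the argument.

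**Cost.** Forming $G$ takes Taylor shifts and a reordering of coefficients. The univariate polynomials in steps 4 and 5 have degree $O(n^2)$. So everything except step 2 and the two computations of $\chi$ costs $\tilde O(n^2)$. It remains to choose $x_0$, $t$ and $t'$.

**(a)** Use Proposition 11 in step 2. Take $t=t'=0$ and use Theorem 2(a). The total is $\tilde O(n^{E_1})$.

For (b) and (c), suppose that $R(x_0)\ne0$, that $t$ is not bad for $(G,G_y)$, and that $t'$ is not bad for $(G_\varepsilon,\partial_yG_\varepsilon)$. Then Lemma 8 with $c=1$ performs step 2 in $\tilde O(n^2)$ operations. By Theorem 2(b), $t$ and $t'$ are admissible, and the total cost is $\tilde O(n^{E_2})$. We now arrange these three conditions.

**(b)** Let $H=2+\sum p_{ij}^2$, where the $p_{ij}$ are the integer coefficients of $p$. Call a rational number *short* if its numerator and denominator are bounded by $H^{n^{O(1)}}$.

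Sums and products of polynomially many short numbers are short. So are determinants of polynomial order with short entries. By the Mignotte bound [GG, Ch. 6] and Kronecker substitution, so are the coefficients of monic factors of a polynomial of degree $n^{O(1)}$, in at most two variables, with short coefficients. We apply these facts a bounded number of times, choosing large absolute constants $C_1,C_2,C_3$ in turn.

- The coefficients of $f$, $F$ and $R$ are short. By Cauchy's bound, $x_0=H^{n^{C_1}}$ is not a root of $R$.
- The coefficients of $G$ are then short. Clearing denominators changes neither $Z(G)$ nor its multiplicities. By Theorem 2(b), $t=H^{n^{C_2}}$ is not bad.
- The numbers $\rho,\delta,M,\varepsilon$ and the coefficients of $G_\varepsilon$ are then short. So $t'=H^{n^{C_3}}$ is not bad.

Each of these three powers takes $O(\log n)$ multiplications.

**(c)** Given the earlier choices, each of $x_0,t,t'$ must avoid $O(n^4)$ values. Choose them independently and uniformly among the integers of $Cn$ bits, for a large constant $C$. All three conditions then hold with probability at least $1-2^{-n}$. If a step cannot be carried out, or the time bound is exceeded, halt with an arbitrary answer. ∎

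**Corollary 12.** Given the matrix of a linear operator $T:\mathbb R_k[x]\to\mathbb R_l[x]$ with $k,l\le n$, one can decide whether $T$ preserves real-rootedness within each of the bounds of Theorem 1, under the corresponding hypotheses.

*Proof.* The zero polynomial counts as real-rooted. By Borcea and Brändén [BB], $T$ preserves real-rootedness exactly when one of the following holds:

- $T[(x+y)^k]$ is real stable;
- $T[(x-y)^k]$ is real stable;
- the range of $T$ has dimension at most two and consists of real-rooted polynomials.

Two steps of Gaussian elimination decide whether the rank is at most two, and if so give a spanning pair $P,Q$ of columns, possibly zero. By the Hermite–Biehler and Obreschkoff theorems (see [BB]), their span consists of real-rooted polynomials exactly when $P+yQ$ or $P-yQ$ is real stable. So $O(n^2)$ operations and four stability tests suffice. ∎
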